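# A Light Composite Higgs Boson from Heavy Mirror Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mirror see-saw model of dynamical symmetry breaking becomes compatible with present data if the $SU(2)$ acting on the weak-singlet mirror fermions is gauged. No further fermions and no elementary scalars are needed. At leading order in the fermion-loop expansion we prove that the vacuum is unique and conserves charge, and we obtain the Higgs quartic coupling in closed form. All fermion masses and mixings and a 125 GeV Higgs boson are reproduced, at the price of multi-TeV mirror masses and one tuned coupling.

## 1 Introduction

Fermions with reversed chiral assignments were contemplated as soon as parity conservation was questioned [1]. Triantaphyllou [2] gave them a dynamical role. Three mirror generations condense and break the electroweak symmetry, and the ordinary fermions become massive by mixing with them. The mirror masses lie between 180 and 810 GeV. The twelve new doublets give $S\approx1.2$, to be cancelled by a large anomalous top coupling. Whether this cancellation can be achieved was left open, as was the origin of the mixing masses.

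Later versions keep the mirror masses tied to the weak scale [3]. This is now a serious problem. Chiral quarks coupled to a single Higgs doublet are excluded by the Higgs production rate [4]. A second doublet can hide them from that measurement [5], but it cannot make them heavy. In Section 4 we derive a further obstacle for the model of Ref. [2], independent of its flavor structure and scalar spectrum.

Here we keep the fermions of Ref. [2], the form of its mass matrix and its two types of four-fermion operator. We add one gauge factor, $SU(2)_M$, which acts only on mirror fermions. Working at leading order in the fermion-loop (large-$N$) expansion, we show the following.

1. For arbitrary flavor matrices the vacuum is unique and conserves electric charge. Two condensates with scales $F$ and $v_H$ enter in series, $v^{-2}=F^{-2}+v_H^{-2}$, so the mirror masses are no longer bounded by $v$.
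2. The composite Higgs boson has the quartic coupling (3.7). Its observed mass is obtained whenever the mirror spectrum obeys one sum rule.
3. Any fermion masses and mixings can be reproduced. All departures from the standard model fall as the inverse square of the mirror masses, without cancellations.

Several ingredients have earlier sources. A low-scale $SU(2)_R$ of the usual left-right type was combined with mirror families in Ref. [6]. The closest gauge structure is the topflavor see-saw of He, Tait and Yuan [7], with one spectator doublet; see also Ref. [8]. Those models use scalars introduced by hand. The dynamical variant in Ref. [7] retains one such scalar and has no mechanism for a light Higgs boson. The idea that a $U(3)$ symmetry keeps the Higgs boson of a top see-saw [9] light is due to Cheng, Dobrescu and Gu [10] and to Fukano et al. [11], and was extended in Ref. [12]. Those theories add vector-like quarks and assume approximately symmetric four-fermion couplings. Here the relative strength of the two attractive channels drops out of the quartic coupling, and the same two condensates give mass to all generations. We know of no earlier theory in which three mirror generations break the electroweak symmetry dynamically and yield the observed Higgs boson.

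## 2 Fermion content and condensates

The gauge group is $SU(3)_C\times SU(2)_L\times SU(2)_M\times U(1)_X$, with hypercharge $Y=T^3_M+X$. There are three copies of

$$
\begin{array}{ll}
\text{Ordinary}&\text{Mirror}\\[2pt]
q_L:(\mathbf3,\mathbf2,\mathbf1,\tfrac16)&Q_R:(\mathbf3,\mathbf2,\mathbf1,\tfrac16)\\
u_R,d_R:(\mathbf3,\mathbf1,\mathbf1,\tfrac23),\ (\mathbf3,\mathbf1,\mathbf1,-\tfrac13)&Q_L:(\mathbf3,\mathbf1,\mathbf2,\tfrac16)\\
l_L:(\mathbf1,\mathbf2,\mathbf1,-\tfrac12)&L_R:(\mathbf1,\mathbf2,\mathbf1,-\tfrac12)\\
\nu_R,e_R:(\mathbf1,\mathbf1,\mathbf1,0),\ (\mathbf1,\mathbf1,\mathbf1,-1)&L_L:(\mathbf1,\mathbf1,\mathbf2,-\tfrac12)
\end{array}
$$

Under $SU(3)_C\times SU(2)_L\times U(1)_Y$ the second column is the exact mirror of the first. The factor $SU(2)_M$ is already contained in the unification group of Ref. [2], where it is broken at a very high scale.

Each column is anomaly-free. The first is a standard generation. In the second, the $SU(2)^2X$ anomalies vanish because $3\cdot\frac16-\frac12=0$, the other local anomalies cancel between left and right, and each $SU(2)$ has four doublets.

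We write the strong interaction at a cutoff $\Lambda$ using two auxiliary fields without kinetic terms. They are a complex bidoublet $\Sigma$ and an $SU(2)_M$ doublet $H$ with $X=-\frac12$:

$$
\begin{aligned}
-\mathcal L={}&\big[\bar Q_L\Sigma\,y_QQ_R+\bar Q_LH\,y_uu_R+\bar Q_L\tilde H\,y_dd_R+\bar q_Lm_QQ_R+\text{leptons}+\text{h.c.}\big]\\
&+a\,\mathrm{Tr}\,\Sigma^\dagger\Sigma+b\,H^\dagger H-c\,(\det\Sigma+\text{h.c.}).
\end{aligned}\tag{2.1}
$$

Here $\tilde H=i\tau^2H^*$, $a>c>0$ and $b>0$. The lepton terms have the same form, with generation matrices $y_L,y_\nu,y_e,m_L$. The masses $m_Q,m_L$ are gauge invariant.

Eliminating $\Sigma$ gives operators of the type $(\bar Q_LQ_R)(\bar Q_RQ_L)$, which drive the mirror condensation in Ref. [2]. Eliminating $H$ gives $(\bar Q_Lu_R)(\bar u_RQ_L)$, the Fierz transform of the operators used there for vertex corrections. We let both channels condense. If $H=(\sqrt x,0)^T$ and $\Sigma=\mathrm{diag}(\sqrt{k_1},\sqrt{k_2})$, the up-type mass matrix is

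$$
\mathcal M_U=\begin{pmatrix}0&m_Q\\ \sqrt x\,y_u&\sqrt{k_1}\,y_Q\end{pmatrix},\tag{2.2}
$$

with rows for the ordinary and mirror left-handed fields and columns for the right-handed ones. This is the mirror see-saw, with one of its mixing blocks now dynamical.

We now show that the vacuum does take this form. An $SU(2)_M$ rotation sets $H=(\sqrt x,0)^T$. Define $K=\Sigma\Sigma^\dagger$. At leading order [13], each fermion sector of color multiplicity $N$ adds

$$-\frac{N}{8\pi^2}\int_0^{\Lambda^2}p^2dp^2\,\ln\det(p^2+\mathcal M\mathcal M^\dagger)$$

to the potential. Taking the Schur complement of the $q_L$ block, the quark determinant becomes a field-independent factor times $\det\mathcal A_Q$, where

$$
\mathcal A_Q=p^2+y_Q\frac{p^2}{p^2+m_Q^\dagger m_Q}y_Q^\dagger\otimes K+x\,\big(y_uy_u^\dagger\otimes P_++y_dy_d^\dagger\otimes P_-\big)\tag{2.3}
$$

and $P_\pm=(1\pm\tau^3)/2$. The leptons give an analogous $\mathcal A_L$.

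Write $\Sigma=\sqrt K\,U$ with $U$ unitary. Only the $c$ term depends on $U$. It is minimized by $\det U=1$, and such a $U$ is removed by $SU(2)_L$. It remains to minimize

$$
V=a\,\mathrm{Tr}K+bx-2c\sqrt{\det K}-\frac1{8\pi^2}\int_0^{\Lambda^2}p^2dp^2\,\big[3\ln\det\mathcal A_Q+\ln\det\mathcal A_L\big]\tag{2.4}
$$

on the convex set $K\ge0$, $x\ge0$.

**Uniqueness of the vacuum.** *Let $y_Q$ and $m_Q$ be invertible and $y_u\neq0$, with the flavor matrices otherwise arbitrary. Then $V$ is strictly convex and has exactly one minimum. There $K$ is diagonal, and $K\propto1$ if $x=0$.*

*Proof.* The matrices $\mathcal A$ are positive and affine in $(K,x)$. Along any straight line, the second derivative of $-\ln\det\mathcal A$ is

$$\mathrm{Tr}\big[(\mathcal A^{-1/2}\,\delta\mathcal A\,\mathcal A^{-1/2})^2\big]\ge0 .$$

The loop term is therefore convex, and it is flat only if $\delta\mathcal A_Q=0$ for every $p$. In that case the limit $p\to0$ of (2.3) gives $\delta x=0$, and then any $p>0$ gives $\delta K=0$. So the loop term is strictly convex. The function $\sqrt{\det K}$ is concave on positive $2\times2$ matrices, by Minkowski's determinant inequality. Hence $V$ is strictly convex.

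Since $a>c$ and $b>0$, the first three terms grow linearly at infinity, while the loop term grows only logarithmically. A minimum thus exists and is unique. It must be invariant under every symmetry of $V$. The symmetry $K\to\tau^3K\tau^3$ makes $K$ diagonal. At $x=0$, invariance under all unitary conjugations gives $K\propto1$. ∎

The vacuum therefore preserves the electric charge $T^3_L+T^3_M+X$. Moreover, any stationary point of (2.4) is the global minimum.

To reach the phase of interest, choose $k>0$ and fix $a$ by the gap equation $\partial V/\partial k=0$ at $K=k\cdot1$, $x=0$. This automatically gives $a>c$. The function

$$W(x)=\min_KV-bx$$

is strictly convex and independent of $b$. The number $b_c=-W'(0)$ is positive, and it is finite because $\mathcal A\ge p^2$. So $x=0$ for $b\ge b_c$, and $x$ grows continuously from zero as $b$ falls below $b_c$. Every small ratio $x/k$ is attained.

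We turn to the weak scale. The fermion loop induces kinetic terms $Z_\Sigma\mathrm{Tr}|D\Sigma|^2+Z_H|DH|^2$. Put

$$f_i^2=2Z_\Sigma k_i,\qquad F^2=f_1^2+f_2^2,\qquad v_H^2=2Z_Hx .$$

Let $A,C,B$ be the gauge fields of $SU(2)_L$, $SU(2)_M$ and $U(1)_X$, with the couplings absorbed. Their mass terms are

$$
\begin{aligned}
8\mathcal L_{\rm mass}={}&F^2(A^3-C^3)^2+v_H^2(C^3-B)^2\\
&+\sum_{j=1,2}\big[F^2(A^j)^2-4f_1f_2A^jC^j+(F^2+v_H^2)(C^j)^2\big].
\end{aligned}
$$

Eliminating $C$ at zero momentum gives the neutral-current scale $v$ and the $\rho$ parameter:

$$
\frac1{v^2}=\frac1{F^2}+\frac1{v_H^2},\qquad \rho-1=\frac{(f_1^2-f_2^2)^2}{F^2v_H^2}.\tag{2.5}
$$

Both condensates are needed for $v\neq0$. The regime of Ref. [2] corresponds to $v_H\gg F\simeq v$. We take instead $F\gg v_H\simeq v$.

## 3 Masses, mixings and precision tests

We first fit the light spectrum. Take $y_Q$ and $y_L$ diagonal, with positive entries $y_i$. Normalize the third quark entry to one. For simplicity choose a common mixing angle,

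$$
m_{Q,L}=\sqrt k\,y_{Q,L}\tan\theta,\qquad s\equiv\sin\theta .\tag{3.1}
$$

At $x=0$ the diagonal subgroup of $SU(2)_L\times SU(2)_M$ is unbroken. The combination $s\,q_L+\cos\theta\,Q_L$ pairs with $Q_R$, and likewise for leptons. The heavy doublets have masses $M_i=y_im_T$, where $m_T=\sqrt k/\cos\theta$.

The orthogonal combination $\cos\theta\,q_L-s\,Q_L$ is massless and has the Yukawa matrices $-s\,y_u$ and $-s\,y_d$. Let $D_u,D_d$ be the diagonal matrices of quark masses and $V_{\rm CKM}$ the measured mixing matrix, including its phase. The choice

$$
s\sqrt x=m_t,\qquad y_u=D_u/m_t,\qquad y_d=V_{\rm CKM}D_d/m_t\tag{3.2}
$$

reproduces them up to relative corrections of order $x/M_i^2$. The charged leptons and Dirac neutrinos are fitted in the same way.

The Higgs mass is the real test. With $H$ alone, the Nambu–Jona-Lasinio relation would give $m_h=2\sqrt x=2m_t/s$. The response of $K$ to $x$ changes this result.

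In $y_u,y_d,y_\nu,y_e$ we keep only the top entry, which equals one. The others are below $0.02$ and enter squared. Let $m=s\,m_T$ be the third entry of $m_Q$. The top sector contributes to the determinant the factor

$$
p^2(p^2+m^2+k_1)+x(p^2+m^2)=(p^2+m_t^2)(p^2+m_T^2).\tag{3.3}
$$

Every other heavy state contributes $p^2+m_i^2+y_i^2k_{1,2}$, where $m_i$ is its entry in (3.1). We define

$$
\ell(M)=\int_0^{\Lambda^2}\!\frac{p^2dp^2}{(p^2+M^2)^2}=\ln\Big(1+\frac{\Lambda^2}{M^2}\Big)-\frac{\Lambda^2}{\Lambda^2+M^2},\qquad \ell\equiv\ell(m_T).
$$

From here on we drop relative corrections of order $x/m_T^2$ and $m_T^2/\Lambda^2$, up to logarithms. With $u=\delta k_1+\delta x$, the second variation of the top term is

$$
\frac3{8\pi^2}\int_0^{\Lambda^2}p^2dp^2\,\frac{(p^2u+m^2\delta x)^2}{(p^2+m_t^2)^2(p^2+m_T^2)^2}.
$$

The integrals multiplying $u^2$, $2m^2u\,\delta x$ and $m^4\delta x^2$ are, respectively,

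$$\ell,\qquad \frac1{m_T^2},\qquad \frac1{m_T^4}\Big(\ln\frac{m_T^2}{m_t^2}-2\Big).$$

The second variation of the $c$ term is $c(\delta k_1-\delta k_2)^2/2k$. The terms proportional to $a$ and $b$ are linear and do not contribute. Adding the remaining fermions, we obtain

$$
\begin{aligned}
\frac{8\pi^2}{3}\,\delta^2V={}&\ell u^2+2s^2u\,\delta x+s^4\Big(\ln\frac{m_T^2}{m_t^2}-2\Big)\delta x^2\\
&+R_0\,\delta k_1^2+(\ell+R_0)\,\delta k_2^2+\gamma\,(\delta k_1-\delta k_2)^2,
\end{aligned}\tag{3.4}
$$

where

$$
R_0=\frac13{\sum_i}'N_iy_i^4\,\ell(M_i),\qquad\gamma=\frac{4\pi^2c}{3k}.
$$

The primed sum runs over the two other mirror quark doublets ($N_i=3$) and the three mirror lepton doublets ($N_i=1$).

Minimizing over $\delta k_2$ replaces the second line of (3.4) by $R\,\delta k_1^2$, with

$$
R=R_0+\frac{\gamma(\ell+R_0)}{\gamma+\ell+R_0}.\tag{3.5}
$$

Substituting $\delta k_1=u-\delta x$, the minimum over $u$ lies at $u=(R-s^2)\,\delta x/(\ell+R)$. This gives

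$$
W''(x)=\frac3{8\pi^2}\left[s^4\Big(\ln\frac{m_T^2}{m_t^2}-2\Big)+\frac{R(\ell+2s^2)-s^4}{\ell+R}\right].\tag{3.6}
$$

We match this to the standard model in the same approximation. Its $\overline{\rm MS}$ potential is

$$V_{\rm SM}=\mu_H^2|h|^2+\lambda|h|^4-\frac{3m_t^4}{16\pi^2}\Big(\ln\frac{m_t^2}{\mu^2}-\frac32\Big),\qquad m_t^2=y_t^2|h|^2 .$$

The second derivative with respect to $m_t^2$ is

$$\frac{2\lambda}{y_t^4}+\frac3{8\pi^2}\ln\frac{\mu^2}{m_t^2}.$$

At the minimum this must equal $W''/s^4$, because $m_t^2=s^2x$. The infrared logarithms agree. At $\mu=m_T$ we find

$$
\boxed{\ \frac{\lambda}{y_t^4}=\frac3{16\pi^2}\left[\frac{R(\ell+2s^2)-s^4}{s^4(\ell+R)}-2\right]\ }\tag{3.7}
$$

This result includes the non-logarithmic terms and holds to all orders in $s$ and $R$. It does not involve $Z_H$ or $Z_\Sigma$.

The right-hand side increases with $R$, since the derivative of the fraction is $(\ell+s^2)^2/[s^4(\ell+R)^2]$. It is negative at $R=0$. For $R\to\infty$ the field $\Sigma$ is frozen, and the leading logarithm returns $m_h=2m_t/s$, as it should.

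The cancellation at small $R$ has a simple origin. When the third mirror quark doublet dominates and $m$ is small, the loop depends only on $\Sigma\Sigma^\dagger+HH^\dagger$. This combination is invariant under a $U(3)$ that rotates $t_R$ and the two components of the third $Q_R$. A rise in $x$ is then offset by a fall in $k_1$.

Inverting (3.7), the observed Higgs mass requires the sum rule

$$
R=s^4\,\frac{\xi\ell+1}{\ell+2s^2-\xi s^4},\qquad \xi=2+\frac{16\pi^2\lambda}{3y_t^4}.\tag{3.8}
$$

For any mirror spectrum with $R_0<R<\ell+2R_0$, Eq. (3.5) has a solution $\gamma>0$. The parameter $\gamma$ fixes the mass of the pseudoscalar $\eta$ associated with the phase of $\Sigma$. Setting $\Sigma=\sqrt k\,e^{i\eta}$ gives $m_\eta^2=2c/Z_\Sigma$. Thus (3.8) relates $m_h$ to $m_\eta$ and the mirror masses.

For a numerical example we use the leading-logarithm Pagels–Stokar expressions [13]

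$$
Z_H=\frac{3\ell}{16\pi^2},\qquad Z_\Sigma=Z_H+\frac1{16\pi^2}{\sum_i}'N_iy_i^2\,\ell(M_i),\qquad s^2=y_t^2Z_H .
$$

Take $m_T=30$ TeV and $\Lambda=10\,m_T$. At 100 TeV the measured masses correspond to $y_t=0.712$ and $\lambda=0.050$ [14]. One-loop running down to $m_T$ gives $y_t\simeq0.74$ and $\lambda\simeq0.059$, so $\xi\simeq12.5$. Then

$$\ell=3.63,\qquad s=0.194,\qquad\sqrt x=0.66\ \text{TeV},\qquad R=0.018 .$$

Since $R_0<R$, every other mirror doublet must be lighter than about $m_T/3$. If they are degenerate, they must be lighter than $0.17\,m_T$. Choosing all five $y_i=0.15$ gives $R_0=0.011$, $\gamma=0.007$ and $F=16.5$ TeV, with the following spectrum.

| State | Mass |
|---|---|
| Higgs boson | 125 GeV |
| Pseudoscalar $\eta$ | 3.3 TeV |
| Five lighter mirror doublets | 4.5 TeV |
| $W'$, $Z'$ | at least 10 TeV |
| Third mirror quark doublet | 30 TeV |

The vector mass follows from $M_{W'}^2=(g_L^2+g_M^2)F^2/4\ge g^2F^2$, where $g^{-2}=g_L^{-2}+g_M^{-2}$. The new quarks and vectors lie well above the direct search limits [15].

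We come now to the precision tests. At $x=0$ the massless fermions form three standard generations. The mirror fermions, the extra vectors and $\eta$ are massive, and so are the radial modes of $\Sigma$, by strict convexity. All these masses respect the unbroken standard gauge group. The decoupling theorem [16] therefore applies. If $m_T$ is raised at fixed mass ratios, with (3.2) and (3.8) maintained, every deviation from the standard model falls as $1/m_T^2$ up to logarithms. In particular, the term $0.1$ per doublet in $S$ is absent, and nothing has to cancel it.

The sizes of the leading effects in the example are as follows.

*The $\rho$ parameter.* The minimization of (3.4) gives

$$\frac{k_2-k_1}{x}=\frac{(\ell+s^2)(\ell+R_0)}{(\ell+R)(\ell+R_0+\gamma)}\simeq1 .$$

Equation (2.5) then yields $\rho-1\simeq(Z_\Sigma/Z_H)^2v^2/F^2\simeq3\times10^{-4}$. The finite quark loops, estimated from Eq. (7) of Ref. [7], add about $2\times10^{-4}$ to $\rho$ and $10^{-3}$ to $S$. The total is compatible with the measured $\rho-1=(3.1\pm1.9)\times10^{-4}$ [15]. This is the strongest constraint, and it is why we took $m_T$ as large as 30 TeV.

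*Heavy vector exchange.* Let $\tan\phi=g_L/g_M$, and let $J_H$ and $J_f$ be the weak currents of the Higgs doublet and the light fermions. The $SU(2)_M$ current is $J_H+s^2J_f$ and the $SU(2)_L$ current is $(1-s^2)J_f$. Hence

$$
\mathcal L_{\rm eff}=-\frac2{F^2}\Big[\cos^2\!\phi\;J_H^a+(s^2-\sin^2\!\phi)\,J_f^a\Big]^2 .
$$

The resulting shifts in the fermion couplings, including $Zb_L\bar b_L$, are flavor universal. For $g_M\ge g_L$ their relative size is below $v^2/4F^2\simeq6\times10^{-5}$.

*Flavor-changing $Z$ couplings.* Mixing of $d_R$ with the heavy doublets induces right-handed couplings of size at most $m_im_j\cot^2\theta/M_{\min}^2\lesssim10^{-7}$, where $m_i,m_j$ are the two light quark masses.

*Gluon fusion.* By (2.2), $\det\mathcal M_U\det\mathcal M_D\propto x^3$, independently of $\Sigma$. The logarithmic derivatives of all twelve quark masses with respect to $\sqrt x$ therefore sum to six. Each of the five light quarks contributes one, up to the corrections in (3.2). The top and the six mirror quarks together contribute one. By the low-energy theorem [17], this is the standard-model amplitude.

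## 4 Discussion

One may ask whether a different flavor texture could rescue the original model without $SU(2)_M$. For particular see-saw textures, $Z\to b\bar b$ is known to be restrictive [18]. For the mirror see-saw there is a bound valid for all textures. Consider arbitrary complex matrices

$$
\mathcal M_U=\begin{pmatrix}0&m_Q+\Delta\\m_U&M_U\end{pmatrix},\qquad
\mathcal M_D=\begin{pmatrix}0&m_Q\\m_D&M_D\end{pmatrix}.
$$

If the off-diagonal blocks are gauge invariant, $SU(2)_L$ requires $\Delta=0$.

Split the normalized top and bottom eigenvectors into weak-doublet and weak-singlet parts, labelled $d$ and $s$. The equations $\mathcal M_Ut_R=m_tt_L$ and $\mathcal M_D^\dagger b_L=m_bb_R$ contain

$$
(m_Q+\Delta)\,t_R^d=m_t\,t_L^d,\qquad m_Q^\dagger b_L^d+M_D^\dagger b_L^s=m_b\,b_R^d .
$$

The left- and right-handed charged-current couplings are $V_{tb}=t_L^{d\dagger}b_L^d$ and $V^R_{tb}=t_R^{d\dagger}b_R^d$. Contracting the second equation with $t_R^d$ and using the first gives

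$$
m_tV_{tb}-m_bV^R_{tb}=(\Delta\,t_R^d)^\dagger b_L^d-(M_D\,t_R^d)^\dagger b_L^s .\tag{4.1}
$$

Mixing shifts the left-handed $Zb\bar b$ coupling by $\delta g_L^b=|b_L^s|^2/2$. For $\Delta=0$, the Cauchy–Schwarz inequality gives a bound on the largest singular value of $M_D$:

$$
\|M_D\|\ \ge\ \frac{|m_tV_{tb}-m_bV_{tb}^R|}{|t_R^d|\sqrt{2\,\delta g_L^b}}\ \ge\ \frac{m_t|V_{tb}|-m_b}{\sqrt{2\,\delta g_L^b}} .\tag{4.2}
$$

The first inequality is an equality for a single generation. The vertex corrections of Ref. [2] shift only right-handed couplings and do not affect the bound.

A flavor-general fit gives $\delta g_L^b=0.0033\pm0.0016$ [19]. Taking $\delta g_L^b<0.0065$, a running $m_t=150$ GeV and $|V_{tb}|>0.95$, we find $\|M_D\|>1.2$ TeV. This rises to 3 TeV for the top mixing $|t_R^d|=0.41$ of Ref. [2].

Without $SU(2)_M$, however, the Pagels–Stokar relation requires

$$v^2\ge\frac{3}{4\pi^2}\|M_D\|^2\ln\frac{\Lambda}{\|M_D\|}.$$

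Thus $\|M_D\|<1.1$ TeV whenever $\Lambda\ge2\|M_D\|$. In the approximation used in Ref. [2], no texture satisfies both conditions.

The numerical example of that paper escapes only because it has $\Delta_{33}=325$ GeV. This is a weak-triplet mass and is not gauge invariant. It supplies 131 GeV of the 145 GeV on the right of (4.1). In the present model $\Delta=0$ exactly. The conflict disappears because the left-handed mirror quarks are doublets of the unbroken diagonal $SU(2)$, and because (2.5) frees their masses from $v$.

The construction has clear limits.

- The four-fermion interaction (2.1) is assumed and has not been derived from a renormalizable theory.
- Scalar and gauge loops above $m_T$ are not included. They will change the numerical value of $R$. Their quadratically divergent parts only shift coefficients of the type $a$ and $b$, which do not enter (3.7).
- The fermion masses and $m_h$ are fitted. The prediction is the relation (3.8) among the heavy masses. The common angle in (3.1) is a choice.
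- The hierarchy problem is not solved. In the example, $(b_c-b)/b_c\simeq xW''/b_c$ is of order $10^{-7}$.

In summary, three mirror generations can break the electroweak symmetry dynamically and transmit mass to all ordinary fermions, with a unique vacuum, a 125 GeV composite Higgs boson and decoupling precision corrections. The characteristic signature is five mirror doublets and a pseudoscalar well below the mirror top. The doublets can lie just above present search limits. The $1/N$ corrections to (3.7), a gauge origin for (2.1) and the unification of the couplings remain to be studied.
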